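\documentclass[12pt,journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Div}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\title{Short Proofs for Optimal Cyclotomic Spectra\\ by Symmetry and the BCH Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $n>1$ be coprime to $q$ and have $k$ distinct prime factors. Zhu and Wu described the largest
multiplier-invariant cyclic codes of length $n$ over $\mathbb F_q$ that contain the primitive component
and keep its minimum distance $2^k$. Their main theorem obtains these codes from a weighted optimization
on a truncated divisor grid. We give a short proof of it. The codes are invariant under every permutation
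that respects congruences, and subtracting a permuted copy of a light word moves the word into a coset of
a small subgroup. We also reprove, at full strength, their criterion for the coordinate-line bound, their
realization of covering designs, and their three-term estimate of the minimum redundancy. In these proofs
the BCH bound takes the place of two structure lemmas and of an appendix of case analysis.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n=P_1\cdots P_k$ be coprime to $q$, where $P_i=p_i^{a_i}$ and $p_1<\cdots<p_k$ are primes. The cyclic
code over $\mathbb F_q$ generated by $(X^n-1)/\Phi_n(X)$ has minimum distance $2^k$. Deleting a cyclotomic
factor $\Phi_d$ from its generator adds $\varphi(d)$ dimensions and may introduce lighter words. Write
$M_q(n)$ for the largest dimension that such deletions can reach while the distance remains $2^k$. What is
$M_q(n)$, and which generators attain it?

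Zhu and Wu~\cite{zw} posed this question. They trace the starting distance to Bhagat and Sarma and to
Dutra, Ferraz, and Polcino Milies. Their main theorem \cite[Th.~2]{zw} reduces the question to a weighted
optimization over the divisors of an integer $n_*\mid n$ whose exponents are bounded in terms of $k$. They
then evaluate the optimum, exactly or asymptotically, in three families \cite[Ths.~4, 8, and 11]{zw}. We
know of no other proofs of these results. Kiss, {\L}aba, Marshall, and Somlai~\cite[Prop.~4.1]{klms} use a
related truncation to study the size of multisets with prescribed cyclotomic divisors.

The proof of the main theorem in \cite{zw} cuts a word into blocks and subtracts from the lightest block a
shifted copy of itself. We keep this subtraction. Most of the work in \cite{zw} goes into showing that the
difference is a codeword. This is done by computing residues of the blocks over the algebras
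$\mathbb F_q[U]/(\Phi_d)$, with the high and low exponents treated separately, and the argument passes
through a chain of codes of intermediate lengths. Our observation is that no computation is needed:
shifting one block and fixing all the others is an automorphism of the code. Permutations of this kind are
familiar from generalized wreath products~\cite{bprs} and from the work of Klin and Kov\'acs~\cite{kk} on
rational circulant graphs.

For example, let $n=36$. Add $12$ to the positions in one class modulo three and fix the other positions.
This permutation is not affine, but it preserves every code considered here. Suppose a codeword of weight
at most three meets two classes modulo three. Some class holds just one of its nonzero entries. Move that
class and subtract. The result is a codeword of weight two lying in a single class. The general proof is
the same.

The savings are larger for the three evaluations. In the first two we dispense with the lemma on
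coordinate flats \cite[Lemma~5]{zw}, the M\"obius expansion in \cite[Lemma~6]{zw}, and the general
covering criterion \cite[Th.~7]{zw}. The third depends in \cite{zw} on an appendix which examines all
subproducts of a $4\times9\times5\times7$ grid by means of block arguments and tables of distances. We use
one induction step for all primes $p\ge5$. It leaves two configurations, and each takes a paragraph to
exclude.

All four theorems and the extremal constructions are due to Zhu and Wu, and we indicate below the other
ideas that we take from them. No result of \cite{zw} is assumed, and its remaining results are not
revisited. The only outside theorem required is the prime number theorem, in Section~\ref{sec:cover}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} proves the main theorem.
Sections~\ref{sec:line}, \ref{sec:cover}, and~\ref{sec:three} contain the three evaluations.

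\section{Preliminaries}\label{sec:prelim}

\subsection{Words and their order spectra}

Let $K$ be a field whose characteristic does not divide $n$. Characteristic zero is allowed, and we write
$M(n)$ for the maximum dimension over $K$. Dimension and minimum distance are determined by ranks of sets
of columns of a parity-check matrix, so they do not change when $K$ is extended. We therefore assume that
$K$ contains a primitive $n$th root of unity $\zeta$.

A word is an element $w$ of $K[X]/(X^n-1)$, viewed also as a function on $\mathbb Z/n\mathbb Z$. In
particular, $1$ is the unit vector at the origin. Put $\widehat w(j)=w(\zeta^j)$. The \emph{order} of the
frequency $j$ is $n/\gcd(n,j)$, and the \emph{spectrum} $S(w)$ is the set of orders of the $j$ with
$\widehat w(j)\ne0$. For a subset $S$ of the set $\Div(n)$ of divisors of $n$, let
\[
 D_S=\{w:S(w)\subseteq S\}=\Bigl\langle\prod_{d\in\Div(n)\setminus S}\Phi_d(X)\Bigr\rangle,
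 \qquad V_d=D_{\{d\}}.
\]
Let $\delta_n(S)$ be the minimum distance of $D_S$, taken to be infinite for the zero code. An order
$d\notin S$ is \emph{omitted}, and its \emph{cost} is the lost dimension $\varphi(d)$. We call $S$
\emph{feasible} if $n\in S$ and $\delta_n(S)\ge2^k$, and \emph{optimal} if in addition $\dim D_S=M(n)$.

For $c\mid n$, put $\eps_c=c^{-1}\sum_{t=0}^{c-1}X^{tn/c}$. Then $\widehat\eps_c(j)$ is one if $c\mid j$
and zero otherwise. Hence multiplication by $\eps_{n/d}$, which averages a word over each class modulo
$d$, is the projection onto $\bigoplus_{d'\mid d}V_{d'}$.

\subsection{Product coordinates and the starting distance}

Identify the positions with $\prod_i\mathbb Z/P_i\mathbb Z$. For $d=\prod_ip_i^{e_i}$, the code $V_d$ is
the tensor product of the codes $V_{p_i^{e_i}}$ on the $k$ axes. We call $e_i$ the \emph{level} on axis
$i$. On an axis of length $p^a$, the levels $0,\ldots,e$ span the words constant on classes modulo $p^e$,
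and the positive levels span the words of sum zero. Let $\omega(d)$ be the number of prime factors of $d$,
and put
\[
 r(d)=d^{-1}\prod_{p_i\mid d}P_i .
\]
The \emph{face} $F(d)$ consists of the divisors of $n$ having the same exponent as $d$ at each prime
dividing $d$.

\begin{lemma}\label{lem:level}
(a) For each $d\mid n$, some word of weight $2^{\omega(d)}r(d)$ has its spectrum in $F(d)$.
(b) Every nonzero word $w$ satisfies $\wt(w)\ge2^{\omega(d)}r(d)$ for some $d\in S(w)$.
\end{lemma}

\begin{proof}
(a) On an axis of length $p^a$ where $d$ has level $e\ge1$, take the difference of the indicators of two
classes modulo $p^e$ that agree modulo $p^{e-1}$. It lies in level $e$ and has weight $2p^{a-e}$. Take
unit vectors on the other axes and form the tensor product.

(b) Let the first axis have length $p^a$. List its levels as $1,2,\ldots,a,0$, and let $e$ be the last one
occurring in $w$. Transform each column along this axis at one frequency of level $e$, chosen so that the
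resulting word $w'$ on the other axes is nonzero. Then $p^eS(w')\subseteq S(w)$, and $w$ has at least
$\wt(w')$ nonzero columns. If $e\ge1$, each of them has sum zero and is constant on classes modulo $p^e$,
so it has weight at least $2p^{a-e}$. Apply induction on $k$ to $w'$.
\end{proof}

Part (b) is \cite[Lemma~12]{zw}, proved here by the usual argument for generalized concatenated
codes~\cite{jensen}. The lemma shows that $V_n$ has distance $2^k$. Thus feasible spectra exist, and each
has distance exactly $2^k$.

\section{Truncation by a symmetry and the optimal generators}\label{sec:main}

\subsection{Moving a light word into a subgroup}

\begin{lemma}\label{lem:sym}
Let $\tau$ be a permutation of $\mathbb Z/n\mathbb Z$ such that, for every $d\mid n$, the congruence
$x\equiv y\pmod d$ implies $\tau x\equiv\tau y\pmod d$. Then $\tau$ preserves every $D_S$.
\end{lemma}

\begin{proof}
The map $\tau$ permutes the classes modulo $d$, so it commutes with averaging over them. By M\"obius
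inversion, the projection onto each $V_d$ is an integer combination of these averaging operators.
\end{proof}

Given a factorization $n=mn_*$, put
\[
 \rho(d)=d/\gcd(d,m),\qquad H(S)=\rho\bigl(\Div(n)\setminus S\bigr)\subseteq\Div(n_*).
\]

\begin{proposition}\label{prop:trunc}
Let $D$ be a positive integer such that $2p^t\ge D$ whenever $p$ is a prime dividing $m$ and
$p^t\parallel n_*$. Then, for every $S\subseteq\Div(n)$,
\begin{equation}\label{eq:trunc}
 \min\{D,\delta_n(S)\}=\min\bigl\{D,\delta_{n_*}\bigl(\Div(n_*)\setminus H(S)\bigr)\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
As $\xi$ runs through the roots of unity of order $d$, the power $\xi^m$ runs through those of order
$\rho(d)$. Hence, for $\deg f<n_*$, the word $f(X^m)$ lies in $D_S$ exactly when $f$ lies in the code on
the right of \eqref{eq:trunc}. It therefore suffices to replace a nonzero $w\in D_S$ of weight less than
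$D$ by a nonzero codeword of no greater weight supported in one class modulo $m$. A cyclic shift then
gives it the form $f(X^m)$.

Suppose that $p^b\parallel m$ and that the support of $w$ meets two classes modulo $p^b$. One class
$\Lambda$ that it meets contains at most half of the support, and hence fewer than $D/2\le p^t$ of its
points. Define
\[
 \tau x=x+n/p^t\quad(x\in\Lambda),\qquad \tau x=x\quad(x\notin\Lambda).
\]
This permutation changes no residue modulo $p^b$ or modulo a power of another prime. Two positions
congruent modulo a higher power of $p$ are both moved or both fixed. Thus Lemma~\ref{lem:sym} gives
$w-\tau w\in D_S$. This word is supported in $\Lambda$ and has weight at most $\wt(w)$. It is nonzero,
because every cycle of $\tau$ in $\Lambda$ has length $p^t$. Since $\tau$ does not disturb the other
axes, we can treat the primes dividing $m$ one after another.
\end{proof}

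When $m$ is a power of $p$ and $D=2p^t$, this is \cite[Th.~1]{zw}.

\subsection{The main theorem}

Take $D=2^k$ and
\[
 t_i=\min\{a_i,\max\{1,\lceil\log_{p_i}(D/2)\rceil\}\},\qquad b_i=a_i-t_i,\qquad
 n_*=\prod_ip_i^{t_i}.
\]
For $e=\prod_ip_i^{e_i}$ dividing $n_*$, put $\gamma(e)=\prod_{i:e_i>0}\varphi(p_i^{b_i+e_i})$.

\begin{theorem}[{\cite[Th.~2]{zw}}]\label{thm:main}
With these choices, \eqref{eq:trunc} holds for every $S\subseteq\Div(n)$, and
\[
 n-M(n)=\min_{\substack{H\subseteq\Div(n_*)\setminus\{n_*\}\\
                       \delta_{n_*}(\Div(n_*)\setminus H)\ge D}}\ \sum_{e\in H}\gamma(e).
\]
The monic generators of the optimal codes are exactly the products $\prod_{e\in H}\Phi_{d(e)}(X)$ in which
$H$ attains the minimum, $\rho(d(e))=e$, and $\varphi(d(e))=\gamma(e)$.
\end{theorem}

\begin{proof}
If $b_i>0$, then $2p_i^{t_i}\ge D$, so Proposition~\ref{prop:trunc} applies. The members of $\rho^{-1}(e)$
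have level $b_i+e_i$ where $e_i>0$, and any level up to $b_i$ where $e_i=0$. Their least totient is thus
$\gamma(e)$, and $\rho^{-1}(n_*)=\{n\}$. It follows that $S$ is feasible exactly when $H(S)$ is one of the
sets allowed in the minimum. For a given $H$, the cheapest spectra with $H(S)=H$ omit one order of least
totient from each fiber over $H$, and nothing else.
\end{proof}

\section{A short proof of the criterion for the coordinate-line bound}\label{sec:line}

Put $s_i=p_i-1$ and $[k]=\{1,\ldots,k\}$. For $J\subseteq[k]$, let $L(J)=\sum_{i\in J}s_i$ and
$p_J=\prod_{i\in J}p_i$. By Lemma~\ref{lem:level}(a), a feasible spectrum omits an order from each of the
lines $F(n/P_i)$. Two of these lines share only the order $n$. Hence
\[
 M(n)\le U(n):=n-\sum_{i=1}^k\varphi(n/P_i).
\]
Let $B_n=\Div(n)\setminus\{n/P_1,\ldots,n/P_k\}$.

\begin{theorem}[{\cite[Th.~4]{zw}}]\label{thm:line}
If $k=1$, then $M(n)=U(n)=n-1$. If $k\ge2$, then $M(n)=U(n)$ if and only if
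\[
 \text{\rm(i) }2p_i\ge2^k\text{ when }a_i\ge2,\qquad
 \text{\rm(ii) }p_1p_2\ge2^k,\qquad
 \text{\rm(iii) }L([h])\ge2^h\text{ for }3\le h\le k.
\]
Whenever equality holds, $B_n$ is optimal. The only other optimal spectrum occurs when $4\mid n$, and it
omits $2n/P_1$ in place of $n/P_1$.
\end{theorem}

Two elementary lemmas will serve here and in the next two sections. The first is a standard form of the
BCH bound (compare~\cite{vlw}). In it, the common difference need not be prime to $n$.

\begin{lemma}\label{lem:bch}
If $\widehat w$ vanishes at $\nu$ consecutive terms of an arithmetic progression, but not at every term,
then $\wt(w)>\nu$.
\end{lemma}

\begin{proof}
Along the progression, $\widehat w$ is a combination of at most $\wt(w)$ geometric sequences with distinct
nonzero ratios. If $\wt(w)\le\nu$, a Vandermonde determinant shows that every coefficient is zero.
\end{proof}

Suppose that $n=mp$ with $p$ prime and $p\nmid m$. Fixing the coordinate on the $p$-axis gives $p$ words
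$w_y$ of length $m$, the \emph{slices} of $w$. A difference of slices kills level zero on that axis, and
the sum of the slices kills level one. Therefore
\begin{equation}\label{eq:slices}
 pS(w_x-w_y)\subseteq S(w),\qquad S\Bigl(\sum_yw_y\Bigr)\subseteq S(w).
\end{equation}
If $u$ is the only nonzero slice, then $S(w)=S(u)\cup pS(u)$. The next observation appears within the
proof of \cite[Lemma~6]{zw}.

\begin{lemma}\label{lem:centre}
Let $p\ge5$. If every nonzero difference of two slices has weight greater than $\wt(w)/2$, then $p-1$ of
the slices are equal.
\end{lemma}

\begin{proof}
Two disjoint pairs of unequal slices would weigh more than $w$. So if $w_x\ne w_y$, the remaining slices
have a common value, and this value must be $w_x$ or $w_y$.
\end{proof}

After a translation, the slices at the nonzero positions are then all equal. We say that $w$ is
\emph{centered} on this axis. Suppose $w$ is centered on each axis in a set $I$. The \emph{type} of a
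position is the set of $i\in I$ at which its coordinate is nonzero. A type $T$ that occurs in the support
of $w$ occurs at least $\prod_{i\in T}s_i$ times.

For squarefree $n$ we also use the following words from \cite{zw}:
\[
 Z_J=\Bigl(1-\sum_{i\in J}\eps_{p_i}\Bigr)\prod_{i\notin J}(1-X^{n/p_i}).
\]
Counting entries and evaluating at roots of unity give
\begin{equation}\label{eq:Z}
 \wt(Z_J)\le2^{k-|J|}(L(J)+1),\qquad
 S(Z_J)=\{n/p_A:A\subseteq J,\ |A|-1\ne0\text{ in }K\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
A feasible spectrum attains $U(n)$ exactly when it omits one cheapest order other than $n$ from each line,
and nothing else. That order is $n/P_i$, with $2n/P_1$ as the only alternative when $4\mid n$. In that
case, multiplying the entry at $t$ by $(-1)^t$ exchanges each odd order with its double and fixes the
orders divisible by four. The two candidate codes are then isometric. So we need only decide when $B_n$ is
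feasible. For $k=1$ it gives the zero-sum code, which has distance two. Let $k\ge2$.

If $a_i\ge2$, the word $(1-X^{n/p_i^2})\eps_{p_i}$ has weight $2p_i$ and level $a_i-1$ on axis $i$. It lies
in $D_{B_n}$, so (i) is necessary. Given (i), Proposition~\ref{prop:trunc} with $n_*=p_{[k]}$ and $D=2^k$
reduces the question to squarefree $n$. The word $\eps_{p_1p_2}$ now shows that (ii) is necessary. If
$p_1\ge5$, then $L([h])$ is even, and $Z_{[h]}$ shows that (iii) is necessary. If $p_1\le3$, then (ii)
already implies the stronger inequality
\begin{equation}\label{eq:small}
 s_2+\cdots+s_h\ge2^h\qquad(3\le h\le k).
\end{equation}
Indeed, $p_2\ge5$ when $k\ge3$, so $s_2+s_3\ge10$. When $k\ge4$ we have
$s_2+s_3+s_4\ge3p_2\ge p_1p_2\ge2^k$.

For sufficiency we use induction on $k$, noting that (ii) and (iii) pass to each $n/p_i$. At $n=6$ the
zeros $2,3,4$ give distance at least four. Otherwise $I=\{i:p_i\ge5\}$ satisfies $L(I)\ge2^k$: this is
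clear for $k=2$, and follows from (iii) or \eqref{eq:small} for $k\ge3$.

Let $w\in D_{B_n}$ be nonzero with $\wt(w)<2^k$. If $n\notin S(w)$, then $\widehat w(j)=0$ for
$1\le j<p_1p_2$, since such a $j$ is divisible by at most one $p_i$. Lemma~\ref{lem:bch} then contradicts
(ii). So $n\in S(w)$. By \eqref{eq:slices} and induction, nonzero slice differences have weight at least
$2^{k-1}$, and we may center $w$ on every axis in $I$. As $n\in S(w)$ and $n/p_i\notin S(w)$, the word
does not lie in a single slice along axis $i$. The types $T$ occurring in its support therefore cover $I$.
Hence $\wt(w)\ge\sum_T\prod_{i\in T}s_i\ge L(I)\ge2^k$, a contradiction.
\end{proof}

\section{A direct realization of covering designs}\label{sec:cover}

A \emph{covering} of the $t$-subsets of $[k]$ by $b$-subsets is a family of $b$-subsets, its blocks, such
that each $t$-subset is contained in a block. Let $C(k,b,t)$ be the least number of blocks. The cost of a
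block $B$ is $\varphi(p_B)=\prod_{i\in B}s_i$.

\begin{theorem}[{\cite[Th.~8]{zw}}]\label{thm:cover}
Fix $t\ge0$. For all sufficiently large $h$ there is a length $n=p_1\cdots p_k$, with $k=h+t$ and
$p_1\asymp2^h/h$, for which the following hold over every field $K$ of characteristic not dividing $n$.
\begin{enumerate}
\item If $h-1\ne0$ in $K$, there is one optimal spectrum. It omits exactly the $n/p_i$ and the $p_B$ with
$|B|=t$, so $U(n)-M(n)=\sum_{|B|=t}\varphi(p_B)$.
\item If $h-1=0$ in $K$, the optimal spectra are those omitting exactly the $n/p_i$ and the $p_B$ for the
blocks of a minimum-cost covering of the $t$-subsets by $(t+1)$-subsets. Each such covering has
$C(k,t+1,t)$ blocks, and
\[
 C(k,t+1,t)=\bigl\lfloor(U(n)-M(n))/s_1^{t+1}\bigr\rfloor .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The primes.} We choose them essentially as in \cite{zw}. Let $Y=2^h/h$. The prime number theorem
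$\pi(x)\sim x/\log x$ \cite[Sec.~6.2]{mv} gives about $Y/(12\log Y)$ primes in $[2Y/3,3Y/4]$. Cut this
interval into $h^{t+2}$ equal parts. For large $h$, one part contains $k$ primes, and these satisfy
$s_k/s_1=1+O(h^{-t-2})$. For large $h$ and $b\in\{t,t+1\}$ we therefore have
\begin{equation}\label{eq:close}
 s_1s_2\ge2^k,\qquad \tbinom kb s_k^b<s_1^{b+1},\qquad \tbinom kb(s_k^b-s_1^b)<s_1^b .
\end{equation}
Moreover $L(J)+1<2^h$ when $|J|=h$. When $1\le|J|<h$ we have $L(J)\ge2^{|J|}$, because
$2^{|J|}/|J|\le2^{h-1}/(h-1)<2Y/3-1$.

\emph{The feasible spectra.} Let $S$ contain $n$ and omit each $n/p_i$, as every feasible spectrum must.
We claim that $S$ is feasible if and only if $D_S$ contains no $Z_J$ with $|J|=h$. These words have weight
below $2^k$, which gives one direction.

Suppose that $S$ is not feasible. Choose a minimal $J$ for which some nonzero word $w$ of length $p_J$ has
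$\wt(w)<2^{|J|}$ and $(n/p_J)S(w)\subseteq S$. By minimality, \eqref{eq:slices}, and
Lemma~\ref{lem:centre}, we may center $w$ on all its axes. Since $s_1s_2\ge2^k$, no type has two elements.
Thus $w=c+\sum_{i\in J}c_i\eps_{p_i}$ for scalars $c,c_i$. The omission of $n/p_i$ gives
$0=\widehat w(p_i)=c+c_i$, so $w=c(1-\sum_{i\in J}\eps_{p_i})$. Consequently $Z_J\in D_S$ and
$L(J)\le\wt(w)<2^{|J|}$, which forces $|J|\ge h$. By \eqref{eq:Z}, $D_S$ also contains $Z_{J'}$ for each
$h$-subset $J'$ of $J$. This proves the claim.

\emph{The optimum.} Take complements in \eqref{eq:Z}. The claim says that each $t$-subset must lie in a
set $B$ with $p_B\notin S$ and $k-|B|-1\ne0$ in $K$. The omissions $n/p_i$ do not help to meet this
condition. The least size of a set $B$ that can help is $b=t$ in the first case and $b=t+1$ in the second.
By \eqref{eq:close}, a single larger set costs more than all the $b$-sets together. The additional
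omissions of the optimal spectra are therefore exactly the minimum-cost coverings by $b$-subsets. For
$b=t$ the only covering consists of all $t$-subsets. Finally, \eqref{eq:close} shows that a covering with
$\nu$ blocks has cost in $[\nu s_1^b,(\nu+1)s_1^b)$. This gives the last two assertions.
\end{proof}

\section{One induction for the first three terms of the redundancy}\label{sec:three}

For $d\mid n$, put $z(d)=k-\omega(d)$. Call $d$ \emph{critical} if $1\le z(d)\le3$ and
$2^{z(d)-1}\le r(d)<2^{z(d)}$. Let $A_s(n)$ be the total cost of the critical orders with $z(d)=s$, and
put
\[
 R_j(n)=\sum_{I\subseteq[k],\,|I|=j}\frac n{\prod_{i\in I}P_i},\qquad
 N_k=k+2\binom k2+4\binom k3 .
\]
A critical order is determined by its prime factors and $r(d)$, so there are at most $N_k$ of them.

\begin{theorem}[{\cite[Th.~11]{zw}}]\label{thm:three}
If $\min_iP_i\ge14N_k$, then
\[
 0\le n-M(n)-A_1(n)-A_2(n)-A_3(n)\le R_4(n).
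\]
The values of $M(n)$ over two fields therefore differ by at most $R_4(n)$, which is $o(R_3(n))$ for fixed
$k\ge3$ as $\min_iP_i\to\infty$.
\end{theorem}

\begin{proof}[Proof of the lower bound]
This is the counting argument of \cite{zw}. By Lemma~\ref{lem:level}(a), a feasible spectrum omits an
order from $F(d)$ for each critical $d$. It suffices to show, for every $c\mid n$, that the critical $d$
with $c\in F(d)$ have total cost at most $\varphi(c)$. This is clear if there is at most one. Otherwise
let $d$ and $d'$ be two of them. Some prime $p_i$ divides $d'$ but not $d$, since otherwise
$z(d')>z(d)$ and $r(d')\le r(d)<2^{z(d')-1}$. If $p_i^e\parallel c$, then $P_i/p_i^e\le r(d')\le7$, so
$\varphi(p_i^e)\ge P_i/14\ge N_k$. Thus $\varphi(d)\le\varphi(c)/N_k$ for each of the at most $N_k$ orders
$d$.
\end{proof}

The difficult half is the upper bound. For $c\ge0$, and at any length, let $C_c$ be the code omitting the
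orders $d$ with
\[
 z(d)+c\ge4\qquad\text{or}\qquad 2^{z(d)+c-1}\le r(d)<2^{z(d)+c}.
\]
The code $C_0$ is the construction of \cite[Prop.~13]{zw}, and the intersections below are the auxiliary
codes used there. By \eqref{eq:slices}, if a word lies in $C_c$, then along an axis of prime length its
slice differences lie in $C_c$ and the sum of its slices lies in $C_{c+1}$.

\begin{proposition}\label{prop:code}
Suppose that neither $2$ nor $3$ divides $n$ exactly once. For $x\ge0$, every nonzero word of
$C_0\cap\cdots\cap C_x$ has weight at least $2^{k+x}$.
\end{proposition}

We use a special case of the folding maps of \cite{zw}. To \emph{fold} an axis of length $p^a$, label the
$p$ positions in each class modulo $p^{a-1}$ bijectively by $\mathbb Z/p\mathbb Z$, and add the slices
with the same label. This does not increase the weight, and it preserves the sum of the slices. It sends
level $0$ to level $0$ and level $a$ to level $1$, and it kills the other levels. The surviving orders
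keep their values of $z$ and $r$, so folding maps $C_c$ into $C_c$. If level $0$ occurs in a word, every
folding of it is nonzero. If level $a$ occurs, two slices in one class differ. Exchanging their labels
changes the image, so some folding is nonzero.

\begin{proof}[Proof of Proposition~\ref{prop:code}]
Let $w$ be a counterexample with $k\ge0$ least. Lemma~\ref{lem:level}(b) gives $d\in S(w)$ with
$r(d)<2^{z(d)+x}$. Since $d$ is omitted by none of $C_0,\ldots,C_x$, we have $z(d)+x\le3$ and
$r(d)<2^{z(d)-1}$. Hence
\[
 z(d)\ge2,\qquad x\le1,\qquad r(d)<4 .
\]
On an axis of length $p^a$ with $p\ge5$, the level of $d$ is therefore $0$ or $a$, and some folding gives
another counterexample. Repeating this, we may assume that each prime $p\ge5$ divides $n$ at most once.
Below, $\alpha,\beta\ge2$ denote the exponents of $2$ and $3$.

\emph{No prime exceeds three.} Here $n=2^\alpha3^\beta$ and $d=1$, so $\widehat w(0)\ne0$. If $x=0$,
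folding both axes gives a nonzero word of length six with zeros $2,3,4$, so $\wt(w)\ge4$. If $x=1$, then
$\widehat w(2^\alpha j)=0$ for $1\le j\le8$, because these orders have $z=1$ and $r\in\{1,3\}$. Thus
$\wt(w)\ge9$ by Lemma~\ref{lem:bch}. Both are contradictions.

\emph{The largest prime is $p\ge5$.} Write $n=mp$. By the choice of $k$, nonzero slice differences along
the $p$-axis have weight at least $2^{k-1+x}$. By Lemma~\ref{lem:centre}, we may assume that the slices
are $v,u,\ldots,u$. Then
\[
 v-u\in C_0\cap\cdots\cap C_x,\qquad v+(p-1)u\in C_1\cap\cdots\cap C_{x+1}.
\]
We have $u\ne0$, since otherwise $v$ would be a counterexample with parameters $k-1$ and $x+1$. Put
$y=x+1$ if $v=u$, and $y=x$ otherwise. In both cases $u$ lies in $C_c$ for $1\le c\le y$, all its orders
have $z\le3-y$, and
\begin{equation}\label{eq:u}
 (p-2)\wt(u)<2^{k-1+y}.
\end{equation}
For $v=u$ this is immediate. For $v\ne u$, subtract the two displayed words and use
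$\wt(w)\ge\wt(v-u)+(p-2)\wt(u)$.

Lemma~\ref{lem:level}(b) gives $\wt(u)\ge2^{k-4+y}$, so $p\le7$ by \eqref{eq:u}. Also $\widehat u(j)=0$
for $0<|j|<2^y$, because these orders have $z=0$ and $r<2^y$. Hence $\wt(u)\ge2^y$ and $p-2<2^{k-1}$. Only
two possibilities remain:
\[
 p=5,\ m=2^\alpha3^\beta\qquad\text{and}\qquad p=7,\ m=2^\alpha3^\beta5 .
\]
In both, \eqref{eq:u} gives $\wt(u)<2^{y+1}$. This excludes $y=2$, for then $\widehat u$ also vanishes at
$0$ and has seven consecutive zeros. It excludes $y=1$ as well, since
\begin{equation}\label{eq:C1}
 C_1\text{ has distance at least four at the lengths }2^\alpha3^\beta\text{ and }2^\alpha3^\beta5 .
\end{equation}
Indeed, $C_1$ vanishes at $2\cdot3^\beta-1,\ 2\cdot3^\beta,\ 2\cdot3^\beta+1$ at the first length, and at
$-1,0,1$ at the second. Thus $x=y=0$ and $\wt(u)=1$. After translating and scaling, $w-\eps_p$ is
supported on the subgroup of order $m$.

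\emph{The case $p=5$.} Fold the first two axes, giving the label $0$ to the position $0$. We obtain a word
$w'\in C_0$ of length $30$ such that $w'-\eps_5$ is supported on the subgroup $\Pi$ of order six. Let
$E=\eps_2+\eps_3+\eps_5-1$. Then $w'-E$ is supported on $\Pi$, so its transform has period six. This
transform vanishes at $2,3,4,5,25$, which represent all nonzero classes modulo six. Hence $w'-E$ is
constant on $\Pi$. The values of $30E$ on $\Pi$ are
\[
 1,\ 15,\ 10,\ 10,\ 0,\ 0 .
\]
No three of these coincide in $K$, because $1,5,9,10,15$ are invertible. So $w'$ has at least four nonzero
entries on $\Pi$. It has four more outside $\Pi$, and $\wt(w)\ge8$, a contradiction.

\emph{The case $p=7$.} Here $\wt(w)\le15$, and Lemma~\ref{lem:centre} also applies along the $5$-axis. The
exceptional slice is the one containing the support of $\eps_7$. Thus
\[
 w=\eps_7+\eps_5f-g,
\]
where $f$ and $g$ are supported on the subgroup of order $2^\alpha3^\beta$, and $6+4\wt(f)\le15$. Regard
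$f$ and $g$ as words of length $2^\alpha3^\beta$. As in the appendix of \cite{zw}, take a slice difference
or the sum of the slices along each of the last two axes. This gives
\[
 g\in C_0,\qquad g-1\in C_1,\qquad g-f\in C_1,\qquad g-1-f\in C_2 .
\]
The word $f-1\in C_1$ has weight at most three, so $f=1$ by \eqref{eq:C1}. It follows that
\[
 \widehat g(3^\beta)=0,\qquad \widehat g(\pm1)=\widehat g(\pm5)=\widehat g(\pm7)=1,\qquad
 \widehat g(\pm3)=2 .
\]
The transform of $g-1-\eps_3$ therefore vanishes at the eight odd integers $-7,-5,\ldots,7$, and equals
$-2$ at the odd integer $3^\beta$. By Lemma~\ref{lem:bch} this word has weight at least nine. So $g$ has
at least six nonzero entries outside the subgroup of order three, and at these positions $w=-g$. Hence
$\wt(w)\ge6+4+6=16$, the final contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:three}]
Every $P_i$ is at least $14$, so Proposition~\ref{prop:code} shows that the spectrum of $C_0$ is feasible.
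It omits the critical orders, at cost $A_1(n)+A_2(n)+A_3(n)$, and the orders with $z(d)\ge4$. Each of the
latter divides $n/\prod_{i\in I}P_i$ for some $I$ of size four. The totients of the divisors of an integer
sum to that integer, so these orders cost at most $R_4(n)$. The last assertion of the theorem follows
because the $A_s(n)$ do not depend on $K$ and $4R_4(n)\le(k-3)R_3(n)/\min_iP_i$ for $k\ge3$.
\end{proof}

\end{document}
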